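\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\amconv}{amconv}
\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Hcb}{\mathcal{H}^\infty_{\cb}}
\newcommand{\Gcb}{\mathcal{G}^\infty_{\cb}}
\newcommand{\G}{\mathcal{G}^\infty}
\newcommand{\Lcb}{\Lambda_{\cb}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

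\keywords{Holomorphic functions, Operator spaces, Linearization, Bounded approximation property}
\subjclass{46G20, 46L07, 46B28, 47L25}

\begin{document}

\title{Approximation constants of free holomorphic operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the completely bounded approximation constant of an operator space is related to that of the predual of the space of completely bounded holomorphic functions on its unit ball. The pairs of constants that occur are exactly $(1,1)$ and all $(a,b)$ with $1<a\le b\le\infty$, and each of them is realized by an operator space structure on $\ell_2$. In the classical setting, we show that the bounded approximation property does not pass from a Banach space to Mujica's predual, and that the constant of this predual is at least exponential in the constant of the space.
\end{abstract}

\maketitle

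\section{Introduction}

In the theory of operator spaces, the size of a map is measured by applying it entry by entry to matrices of all sizes. Ch\'avez-Dom\'inguez and Dimant \cite{CD} extended this principle to holomorphic functions on the open unit ball $B_V$ of an operator space $V$. The resulting space $\Hcb(B_V)$ has a predual $\Gcb(B_V)$ which linearizes completely bounded holomorphic maps, just as Mujica's space $\G(B_X)$ linearizes bounded holomorphic maps on the ball of a Banach space $X$ \cite{Mujica}. They proved that $\Gcb(B_V)$ has the completely metric approximation property (CMAP) if and only if $V$ does, and likewise for the operator approximation property \cite[Thms.~7.8 and 7.11]{CD}.

Between these two properties lies the completely bounded approximation property (CBAP), which comes with a constant $\Lcb(V)\in[1,\infty]$. It is not covered by the methods of \cite{CD,Mujica}, because a map of norm greater than one does not preserve the ball. There is nevertheless a precedent for a positive result: a real Banach space and its Lipschitz-free space have the same bounded approximation constant \cite{GK}, and the approximation property was recently shown to transfer as well \cite{Jung}.

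Our main result settles the matter for $\Gcb(B_V)$. As $V$ runs over all nonzero operator spaces, the pair $\big(\Lcb(V),\Lcb(\Gcb(B_V))\big)$ runs over exactly the set
\[
\{(1,1)\}\cup\{(a,b)\;:\;1<a\le b\le\infty\},
\]
and spaces isometric to $\ell_2$ are enough to attain every pair (Theorem~\ref{thm-range}). Thus $1$ is the only finite constant that always transfers from $V$ to $\Gcb(B_V)$. The CBAP can be lost altogether when $\Lcb(V)$ is arbitrarily close to $1$, and it can also be kept with no loss at all when $\Lcb(V)$ is arbitrarily large.

The proof has two ingredients. In Section~\ref{sec-splitting} we show that the copy of $V$ in $\Gcb(B_V)$, known from \cite[Prop.~6.4]{CD} to be complemented, is an $\ell_\infty$-summand (Theorem~\ref{thm-splitting}). This also leads to answers to two questions in \cite{CD} (Corollary~\ref{cor-disc} and Remark~\ref{rem-derivative}). In Section~\ref{sec-family} we construct operator space structures on $\ell_2$ in which an obstruction of size $a$ for linear maps becomes one of size $a^m$ for polynomials of degree $m$. The construction uses infinitely many tuples of unitaries that are nearly orthogonal to one another. This device comes from the work of Junge and Pisier \cite{JP}, and obtaining such tuples from property (T) goes back to Voiculescu \cite{Voiculescu}. Here they must in addition be compatible with entrywise powers. Hilbertian operator spaces with bad approximation properties were constructed earlier in \cite{Arias,OR}.

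The corresponding classical problem, whether the bounded approximation property (BAP) passes from $X$ to $\G(B_X)$, was raised by Mujica \cite{Mujica}. An affirmative answer for separable spaces is stated in \cite{Caliskan}, although the problem was later recorded as open in \cite[Sec.~3]{ADGM}. We show that the answer is negative even for separable spaces, which contradicts that statement: if $X=c_0(Y)$ or $X=\ell_p(Y)$, then $\G(B_X)$ has the BAP only when $Y$ has the metric approximation property (MAP), see Theorem~\ref{thm-Mujica}. For general $X$, the BAP of $\G(B_X)$ does not force the MAP of $X$ (Theorem~\ref{thm-not-MAP}). In contrast with the noncommutative case, the constant of $\G(B_X)$ is always at least exponential in that of $X$ (Theorem~\ref{thm-exponential}). We do not determine the exact range of the classical constants.

\section{Notation and preliminaries}

We follow the notation of \cite{CD}. Spaces are complex and nonzero, $B_X$ is the open unit ball of $X$, and $X'$ is its dual. The open and closed matrix unit balls of an operator space $V$ are $\mathbf B_V=(B_{M_n(V)})_n$ and $\overline{\mathbf B}_V$. For a function $f$ and a matrix $x=(x_{ij})$ we write $f[x]=(f(x_{ij}))$. We will often use that a matrix with operator entries satisfies
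\begin{equation}\label{eq-blocks}
\n{(z_{ij})}\le\big\|(\n{z_{ij}})\big\|\le\Big(\sum_{i,j}\n{z_{ij}}^2\Big)^{1/2}.
\end{equation}

\subsection{Approximation constants}
We let $\Lcb(V)$ be the infimum of those $\lambda$ for which $Id_V$ is a pointwise limit of finite rank maps of cb-norm at most $\lambda$, with $\inf\emptyset=\infty$. The CBAP means $\Lcb(V)<\infty$ and the CMAP means $\Lcb(V)=1$. For a Banach space $X$, the constant $\Lambda(X)$, the BAP and the MAP are defined in the same way with the operator norm. The constant $\Lcb$ does not increase on passing to a completely contractively complemented subspace. It changes by a factor of at most $C$ under a complete isomorphism of distortion $C$, and $\Lcb(V\oplus_\infty W)=\max\{\Lcb(V),\Lcb(W)\}$.

\subsection{Holomorphic functions and their linearization}
A holomorphic map $f:B_V\to W$ belongs to $\Hcb(B_V,W)$ if
\[
\n{f}_{\Hcb}=\sup\{\n{f[x]}\;:\;x\in\mathbf B_V\}<\infty.
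\]
This forces $f(0)=0$. The usual supremum norm is denoted by $\n{f}_\infty$. We say that $f$ \emph{vanishes to second order} if $f(0)=0$ and $df(0)=0$. The following facts are \cite[Thm.~4.2, Prop.~4.3, Cor.~5.2, Thm.~6.1, Prop.~5.4 and Lemma~3.14]{CD}.

\begin{theorem}\label{thm-CD}
The space $\Hcb(B_V)=\Hcb(B_V,\C)$ has a predual $\Gcb(B_V)$, and on bounded sets its weak$^*$ topology is that of pointwise convergence. The evaluation map $\delta_V\in\Hcb(B_V,\Gcb(B_V))$ has norm one, and its range has dense span. Moreover:
\begin{enumerate}[(a)]
\item Each $f\in\Hcb(B_V,W)$ equals $\widehat f\circ\delta_V$ for a unique completely bounded linear map $\widehat f$, and $\|\widehat f\|_{\cb}=\n{f}_{\Hcb}$.
\item The closed matrix unit ball of $\Gcb(B_V)$ is the closed absolutely matrix convex hull of $\{\delta_V[x]:x\in\mathbf B_V\}$.
\item The homogeneous Taylor polynomials $f^{(j)}$ of $f$ at $0$ satisfy $\|f^{(j)}\|_{\Hcb}\le\n{f}_{\Hcb}$.
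\end{enumerate}
\end{theorem}

In particular, $J=d\delta_V(0):V\to\Gcb(B_V)$ and $Q=\widehat{Id_V}:\Gcb(B_V)\to V$ are complete contractions with $QJ=Id_V$.

We also recall the approximation argument of \cite[Sec.~5]{Mujica}.

\begin{remark}\label{rem-Fejer}
If $X$ has the MAP, every bounded holomorphic map $f:B_X\to Z$ is a pointwise limit of polynomials with finite-dimensional range and supremum norm at most $\n{f}_\infty$. To get them, compose the Fej\'er means of the Taylor series of $f$ with finite rank contractions of $X$. If $f$ vanishes to second order, so do these polynomials.
\end{remark}

\subsection{Matrix convexity}
The absolutely matrix convex hull $\amconv(\mathbf K)$ of a matrix set $\mathbf K$ consists of the products $\alpha(y_1\oplus\dots\oplus y_n)\beta$, where $y_1,\dots,y_n\in\mathbf K$ and $\alpha,\beta$ are contractive scalar matrices \cite[Lemma~3.2]{EW}. For a $j$-linear map $A$ with values in $M_n$, we denote by $A[y_1,\dots,y_j]$ its joint amplification. This is the multilinear extension of
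\[
A[\alpha_1\otimes h_1,\dots,\alpha_j\otimes h_j]=A(h_1,\dots,h_j)\otimes\alpha_1\otimes\dots\otimes\alpha_j.
\]

\begin{lemma}\label{lem-generated}
Let $H$ be a Hilbert space and let $\mathbf K$ be a matrix set with $B_H\subseteq\mathbf K\subseteq\overline{\mathbf B}_{\MIN(H)}$. There is an operator space structure $H_{\mathbf K}$ on $H$, compatible with its norm, whose closed matrix unit ball is the closure of $\amconv(\mathbf K)$. Moreover:
\begin{enumerate}[(a)]
\item $\n{T}_{\cb}=\sup_{y\in\mathbf K}\n{T[y]}$ for each linear map $T$ on $H_{\mathbf K}$.
\item If $A:H^j\to M_n$ is $j$-linear and $P(h)=A(h,\dots,h)$, then
\[
\n{P}_{\Hcb}\le\sup\{\n{A[y_1,\dots,y_j]}\;:\;y_1,\dots,y_j\in\mathbf K\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\n{x}=\sup\n{\sigma[x]}$, where $\sigma$ runs over the linear maps from $H$ to matrix algebras with $\sup_{y\in\mathbf K}\n{\sigma[y]}\le1$. These maps are contractions and include all functionals of norm one, so we get an operator space structure compatible with the norm of $H$. The Hahn--Banach theorem for absolutely matrix convex sets (\cite[Prop.~4.1]{EW}, see \cite[Thm.~2.3]{CD}) identifies its closed matrix unit ball, and (a) follows. Applying (a) to one variable at a time, the supremum in (b) is unchanged if $\mathbf K$ is replaced by the closed matrix unit ball. Finally, $P[x]$ is a submatrix of $A[x,\dots,x]$.
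\end{proof}

\section{The linear part of $\Gcb(B_V)$}\label{sec-splitting}

We begin by showing that the linear and nonlinear parts of a function can be tested at two unrelated matrices.

\begin{lemma}\label{lem-decoupling}
Let $f\in\Hcb(B_V,W)$, and write $f=L+g$ with $L=df(0)$. Then
\[
\n{L[y]+g[x]}\le\n{f}_{\Hcb}\qquad\text{for all }x,y\in B_{M_n(V)}.
\]
\end{lemma}

\begin{proof}
Let $\Theta\in M_N$ be the projection all of whose entries are $1/N$. The matrix $z=x\otimes(1-\Theta)+y\otimes\Theta$ is unitarily equivalent to $x\oplus\dots\oplus x\oplus y$, so it lies in $\mathbf B_V$. Put $h=y-x$. The $(i,j)$ block of $z$ has diagonal entries $x_{ij}+h_{ij}/N$ and off-diagonal entries $h_{ij}/N$. Compress each block of $f[z]$ to the unit vector $N^{-1/2}(1,\dots,1)$. This gives the $n\times n$ matrix
\[
f[x+h/N]+(N-1)f[h/N],
\]
whose norm is therefore at most $\n{f}_{\Hcb}$. As $N\to\infty$ it converges to $f[x]+L[h]=g[x]+L[y]$.
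\end{proof}

Let $\NN(V)=\ker Q$, and let $\Pi=Id-JQ$ be the projection onto it. Put $\eta_V=\Pi\delta_V=\delta_V-J$. This map vanishes to second order, and its range has dense span in $\NN(V)$.

\begin{theorem}\label{thm-splitting}
For every operator space $V$, the map $(Q,\Pi)$ is a completely isometric isomorphism from $\Gcb(B_V)$ onto $V\oplus_\infty\NN(V)$. Consequently,
\[
\Lcb(\Gcb(B_V))=\max\{\Lcb(V),\Lcb(\NN(V))\}.
\]
\end{theorem}

\begin{proof}
We claim that $\n{J[y]+\Pi[w]}\le1$ whenever $y\in M_n(V)$ and $w\in M_n(\Gcb(B_V))$ have norm less than one. By Theorem~\ref{thm-CD}(b) and $\delta_V(0)=0$, it is enough to treat $w=\alpha\,\delta_V[x]\,\beta$ with $x\in\mathbf B_V$ and $\n{\alpha},\n{\beta}\le1$. Replace $x$ by $x\oplus0_n$, append the block $(1-\alpha\alpha^*)^{1/2}$ to $\alpha$, and append $(1-\beta^*\beta)^{1/2}$ to $\beta$. We may thus assume that $\alpha\alpha^*=\beta^*\beta=1$. Then
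\[
J[y]+\Pi[w]=\alpha\big(J[\alpha^*y\beta^*]+\eta_V[x]\big)\beta,
\]
and the claim follows from Lemma~\ref{lem-decoupling} applied to $\delta_V$.

Taking $y=0$ shows that $\Pi$, like $Q$, is completely contractive. Taking $y=Q[u]$ and $w=\Pi[u]$ shows that $\n{u}\le\max\{\n{Q[u]},\n{\Pi[u]}\}$ for every matrix $u$ over $\Gcb(B_V)$.
\end{proof}

Note that $\n{\eta_V}_{\Hcb}\le1$. If $g\in\Hcb(B_V,W)$ vanishes to second order, then $\widehat gJ=0$ and so $g=\widehat g\,\eta_V$. Hence $\NN(V)$ linearizes such maps.

For some operator spaces the summand $\NN(V)$ depends very little on the matrix norms. Define
\[
\kappa(V)=\sup_{x\in\mathbf B_V}\max\Big\{\max_i\sum_j\n{x_{ij}}^2,\ \max_j\sum_i\n{x_{ij}}^2\Big\}.
\]
Recall that the structure $R\cap C$ on a Hilbert space is given by
\[
\Big\|\sum\alpha_n\otimes h_n\Big\|^2=\max\Big\{\Big\|\sum\alpha_n\alpha_n^*\Big\|,\Big\|\sum\alpha_n^*\alpha_n\Big\|\Big\}
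\]
for orthonormal vectors $h_n$. The sums in the definition of $\kappa$ are the diagonal entries of the two matrices on the right. Therefore $\kappa(R\cap C)=1$, and similarly $\kappa(\C)=1$.

\begin{proposition}\label{prop-kappa}
Suppose that $\kappa(V)<\infty$.
\begin{enumerate}[(a)]
\item Every bounded holomorphic map $g:B_V\to W$ vanishing to second order satisfies $\n{g}_\infty\le\n{g}_{\Hcb}\le\kappa(V)\n{g}_\infty$.
\item If $V$ has the MAP as a Banach space, then $\Lcb(\NN(V))\le\kappa(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Schwarz lemma gives $\n{g(v)}\le\n{g}_\infty\n{v}^2$. For $x\in\mathbf B_V$, the nonnegative matrix $(\n{x_{ij}}^2)$ has all its row and column sums bounded by $\kappa(V)$. By the Schur test its norm is at most $\kappa(V)$, and (a) follows from \eqref{eq-blocks}.

For (b), apply Remark~\ref{rem-Fejer} to $\eta_V:B_V\to\NN(V)$. By (a), the resulting polynomials linearize to finite rank maps on $\NN(V)$ of cb-norm at most $\kappa(V)$. These converge to the identity on the range of $\eta_V$, and hence everywhere.
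\end{proof}

The next result answers \cite[Question~3.9]{CD}.

\begin{corollary}\label{cor-disc}
Every $f\in\mathcal H^\infty(\D)$ with $f(0)=0$ belongs to $\Hcb(\D)$, and
\[
\n{f}_{\Hcb}=|f'(0)|+\sup_{z\in\D}|f(z)-f'(0)z|.
\]
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop-kappa}(a) for the upper bound, and Lemma~\ref{lem-decoupling} with $n=1$ for the lower bound.
\end{proof}

\begin{remark}\label{rem-derivative}
It is asked after \cite[Lemma~3.14]{CD} whether the derivatives of a completely bounded holomorphic map are completely bounded at all points. They need not be. Give $\ell_2$ the structures $V=R\cap C$ and $W=\MAX(\ell_2)$, and let $0\ne\varphi\in V'$. The map $f(x)=\varphi(x)x$ is in $\Hcb(B_V,W)$ by Proposition~\ref{prop-kappa}. When $\varphi(x)\neq0$, the derivative $df(x)$ is a rank one perturbation of a nonzero multiple of the identity $V\to W$, which is not completely bounded.
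\end{remark}

\section{A family of operator space structures on $\ell_2$}\label{sec-family}

Throughout this section we fix a real number $a>1$, an integer $m\ge2$, and an integer
\[
k\ge2(2a)^{2m}.
\]
Put $r=m+1$ and $\Gamma=\SL_r(\mathbb Z)$, and let $\mathcal P$ be the infinite set of primes congruent to $1$ modulo $r$. A unitary matrix is \emph{monomial} if it has exactly one nonzero entry in each row and column. The entrywise $j$-th power of a scalar matrix $u$ is written $u^{\circ j}$.

\begin{lemma}\label{lem-group}
\begin{enumerate}[(a)]
\item There are an integer $d\ge k$ and elements $s_{\mu\nu}\in\Gamma$, for $1\le\mu\le d$ and $1\le\nu\le k$, such that $\n{(\rho(s_{\mu\nu}))}\le\sqrt{2d}$ for every unitary representation $\rho$ of $\Gamma$ without nonzero invariant vectors.
\item There are representations $\pi_p$ $(p\in\mathcal P)$ of $\Gamma$ by finite monomial unitary matrices with the following property. For $1\le j\le m$, the map $\pi_p^{\circ j}$ is a unitary representation, and
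\[
\overline{\pi_p^{\circ j}}\otimes\pi_{p_1}\otimes\dots\otimes\pi_{p_j}
\]
has no nonzero invariant vectors unless $p_1=\dots=p_j=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $r\ge3$, the group $\Gamma$ has property (T) \cite{BHV}. Hence, for a finite symmetric generating set $S$ containing the identity, there is $\theta<1$ such that $\|\frac1{|S|}\sum_{s\in S}\rho(s)\|\le\theta$ for all $\rho$ as in the statement. Expanding a high power of this average, we find $w_1,\dots,w_L\in\Gamma$, with $L\ge2$, such that $M=\frac1L\sum_l\rho(w_l)$ satisfies $\n{M}^2\le1/k$ for all these $\rho$.

Label the rows by the $d=L^k$ functions $\mu:\{1,\dots,k\}\to\{1,\dots,L\}$, and put $s_{\mu\nu}=w_{\mu(\nu)}$. If $A=(\rho(s_{\mu\nu}))$, the $k\times k$ block matrix $d^{-1}A^*A$ has identities on the diagonal and $M^*M$ elsewhere. Its norm is at most $1+(k-1)/k\le2$.

(b) The center of $\SL_r(\mathbb F_p)$ is cyclic of order $r$. Induce a faithful character $\chi_p$ of the center to $\SL_r(\mathbb F_p)$, and compose with reduction modulo $p$ to obtain $\pi_p$. In the basis given by coset representatives, $\pi_p$ is monomial and $\pi_p^{\circ j}$ is the representation induced from $\chi_p^j$.

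Suppose that exactly $e\ge1$ of the primes $p_1,\dots,p_j$, counted with repetition, differ from $p$. Reduction $\SL_r(\mathbb Z)\to\SL_r(\mathbb Z/N\mathbb Z)$ is onto for every $N$. So some $s\in\Gamma$ reduces to a generator $z$ of the center modulo $p$, and to the identity modulo each of the other primes involved. In the tensor product, $s$ acts as the scalar $\chi_p(z)^{-e}$. This is not $1$, because $1\le e<r$.
\end{proof}

Let $I=\{1,\dots,d\}\times\{1,\dots,k\}$. For $i=(\mu,\nu)\in I$, let $E_i\in M_d$ be the corresponding matrix unit, and put
\[
u_{p,i}=E_i\otimes\pi_p(s_i).
\]
Let $H=\ell_2(I)\otimes\ell_2(\N\cup\{0\})$. We write $(e_i)$ and $(\xi_l)_{l\ge0}$ for the canonical bases of the two factors, and $(e_i')$ and $(\xi_l')$ for their coordinate functionals. For $v$ in the second factor, define a matrix over $H$ by
\[
x_p(v)=\sum_{i\in I}u_{p,i}\otimes(e_i\otimes v).
\]
Choose a bijection $p\mapsto(l_p,\omega_p)$ from $\mathcal P$ onto $\{1,2,\dots\}\times\{\omega\in\C:\omega^r=1\}$, and set
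\[
v_0=\frac{\xi_0}{\sqrt2},\qquad v_p=\frac{\xi_0+\omega_p\xi_{l_p}}{\sqrt2},\qquad
\mathbf X=\{x_p(v_p),\ x_p(v_0/a)\;:\;p\in\mathcal P\}.
\]
If $\varphi\in H'$ and $\n{v}\le1$, then \eqref{eq-blocks} gives $\n{\varphi[x_p(v)]}^2\le\sum_i|\varphi(e_i\otimes v)|^2\le\n{\varphi}^2$. Hence $\mathbf X\subseteq\overline{\mathbf B}_{\MIN(H)}$, and Lemma~\ref{lem-generated} allows us to define
\[
V_t=H_{B_H\cup t\mathbf X}\qquad(0<t\le1).
\]
We put $t_0=d^{-1/2}$, and note that $t_0<1/2$.

\begin{lemma}\label{lem-upper}
For $0<t\le1$ we have $\Lcb(V_t)\le a$ and $\kappa(V_t)\le\max\{1,t^2d\}$.
\end{lemma}

\begin{proof}
Let $P_N$ be the orthogonal projection onto the span of the vectors $e_i\otimes\xi_l$ with $l\le N$. It preserves $B_H$, fixes $x_p(v_0/a)$, and sends $x_p(v_p)$ either to itself or to $a\,x_p(v_0/a)$. By Lemma~\ref{lem-generated}(a), $\n{P_N}_{\cb}\le a$. This proves the first inequality.

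Next, $\|\sum_iu_{p,i}u_{p,i}^*\|=k\le d$ and $\|\sum_iu_{p,i}^*u_{p,i}\|=d$. So the elements of $\mathbf X$ have norm at most $\sqrt d$ in the structure $R\cap C$. The identity $V_t\to R\cap C$ therefore has cb-norm at most $\max\{1,t\sqrt d\}$, which gives the second inequality.
\end{proof}

The lower bounds come from matrix-valued test polynomials. Let
\[
\varphi_p=\sqrt2\,(\xi_0'-\overline{\omega_p}\,\xi_{l_p}'),\qquad\varphi_{p,i}=e_i'\otimes\varphi_p\in H',
\]
so that $\n{\varphi_p}=2$, $\varphi_p(v_p)=0$ and $\varphi_p(v_0)=1$. We will work with the pairs $(j,t)$ such that
\begin{equation}\label{eq-cases}
j=1\text{ and }t_0\le t\le1,\qquad\text{or}\qquad j=m\text{ and }t=1/2.
\end{equation}

\begin{lemma}\label{lem-test}
Assume \eqref{eq-cases}. For each $p\in\mathcal P$, the polynomial
\[
g_p(h)=\sum_{i\in I}\varphi_{p,i}(h)^j\,\overline{u_{p,i}^{\circ j}}
\]
on $V_t$ satisfies $\n{g_p}_{\Hcb}\le(t/a)^j\sqrt{dk}$.
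\end{lemma}

\begin{proof}
By Lemma~\ref{lem-generated}(b), it suffices to bound
\[
Z=\sum_{i\in I}\overline{u_{p,i}^{\circ j}}\otimes\varphi_{p,i}[y_1]\otimes\dots\otimes\varphi_{p,i}[y_j]
\]
for $y_1,\dots,y_j\in B_H\cup t\mathbf X$. Note that $\n{\varphi_{p,i}[y_n]}\le2$ for all $n$.

Suppose first that some $y_n$ is a vector $h\in B_H$. The factor $E_i$ in $u_{p,i}^{\circ j}$ displays $Z$ as a block matrix whose block in position $i$ has norm at most $2^{j-1}|\varphi_{p,i}(h)|$. Since $\sum_i|\varphi_{p,i}(h)|^2\le4$, \eqref{eq-blocks} gives $\n{Z}\le2^j$.

Otherwise $y_n=t\,x_{p_n}(w_n)$ with $w_n\in\{v_{p_n},v_0/a\}$ for every $n$, and $\varphi_{p,i}[y_n]=t\varphi_p(w_n)u_{p_n,i}$. Let $\rho=\overline{\pi_p^{\circ j}}\otimes\pi_{p_1}\otimes\dots\otimes\pi_{p_j}$. After a permutation of the tensor factors,
\[
Z=t^j\prod_{n=1}^j\varphi_p(w_n)\cdot\sum_{i\in I}E_i^{\otimes(j+1)}\otimes\rho(s_i),
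\]
and the last sum has the same norm as the block matrix $(\rho(s_{\mu\nu}))$. If some $p_n\ne p$, Lemma~\ref{lem-group} gives $\n{Z}\le(2t)^j\sqrt{2d}$. If all $p_n=p$, then $|\varphi_p(w_n)|\le1/a$ for all $n$, and \eqref{eq-blocks} gives $\n{Z}\le(t/a)^j\sqrt{dk}$.

The last of these three bounds is the largest. It dominates the second because $k\ge2(2a)^{2j}$. It dominates the first when $t^j\sqrt{dk}\ge(2a)^j$. For $j=1$ this holds since $t\sqrt{dk}\ge\sqrt k\ge2a$. For $j=m$ and $t=1/2$ it holds since $\sqrt{dk}\ge k\ge(4a)^m$.
\end{proof}

\begin{proposition}\label{prop-lower}
We have $\Lcb(V_t)=a$ for $t_0\le t\le1$, and $\Lcb(\Gcb(B_{V_{1/2}}))\ge a^m$.
\end{proposition}

\begin{proof}
Assume \eqref{eq-cases}, and let $T$ be a bounded finite rank map on $\Gcb(B_{V_t})$. Put $F=T\circ\delta_{V_t}^{(j)}$. This is a $j$-homogeneous polynomial, and $\n{F}_{\Hcb}\le\n{T}_{\cb}$ by Theorem~\ref{thm-CD}(c). Put also $\psi_i=\sqrt2\,e_i'\otimes\xi_0'$. We will prove that
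\begin{equation}\label{eq-key}
\Big|\frac1{dk}\sum_{i\in I}\pair{\psi_i^j}{F(e_i\otimes v_0)}\Big|\le a^{-j}\n{T}_{\cb}.
\end{equation}

For fixed $p$ the matrices $u_{p,i}$ have disjoint supports, so homogeneity gives
\[
F[t\,x_p(v_p)]=t^j\sum_iu_{p,i}^{\circ j}\otimes F(e_i\otimes v_p).
\]
This matrix has norm at most $\n{T}_{\cb}$, since $t\,x_p(v_p)\in\overline{\mathbf B}_{V_t}$. Applying $\widehat{g_p}$ entrywise and using Lemma~\ref{lem-test}, we get
\begin{equation}\label{eq-double}
\Big\|\sum_{i,i'}\pair{\varphi_{p,i'}^j}{F(e_i\otimes v_p)}\;u_{p,i}^{\circ j}\otimes\overline{u_{p,i'}^{\circ j}}\Big\|\le a^{-j}\sqrt{dk}\,\n{T}_{\cb}.
\end{equation}
Identify $u_{p,i}^{\circ j}\otimes\overline{u_{p,i'}^{\circ j}}$ with $E_i\otimes E_{i'}\otimes\pi_p^{\circ j}(s_i)\otimes\overline{\pi_p^{\circ j}(s_{i'})}$. In the last two factors, let $\Omega$ be the unit vector corresponding to the normalized identity matrix, which is fixed by $U\otimes\overline U$ for every unitary $U$. Let $(b_\mu)$ be the canonical basis of $\C^d$, and put $\zeta_n=n^{-1/2}\sum_{\mu\le n}b_\mu\otimes b_\mu\otimes\Omega$. Then
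\[
\big\langle(u_{p,i}^{\circ j}\otimes\overline{u_{p,i'}^{\circ j}})\zeta_k,\zeta_d\big\rangle=
\begin{cases}(dk)^{-1/2}&\text{if }i=i',\\0&\text{if }i\ne i'.\end{cases}
\]
Hence \eqref{eq-double} implies
\begin{equation}\label{eq-single}
\Big|\frac1{dk}\sum_{i\in I}\pair{\varphi_{p,i}^j}{F(e_i\otimes v_p)}\Big|\le a^{-j}\n{T}_{\cb}.
\end{equation}

The functions $\varphi_{p,i}^j$ have norm at most $2^j$ in $\Hcb(B_{V_t})$, by Lemma~\ref{lem-generated}(b). As $l_p\to\infty$ they converge pointwise, hence weak$^*$, to $\psi_i^j$. The vectors $F(e_i\otimes v_p)$ stay in a bounded subset of the finite-dimensional range of $T$. We may therefore replace $\varphi_{p,i}$ by $\psi_i$ in \eqref{eq-single}, with an error that tends to $0$ as $l_p\to\infty$. Now $F(e_i\otimes(\xi_0+\omega\xi_l)/\sqrt2)$ is a polynomial in $\omega$ of degree at most $j<r$. So the average of $F(e_i\otimes v_p)$ over the $r$ primes with $l_p=l$ is $F(e_i\otimes v_0)$. Averaging in this way and letting $l\to\infty$ proves \eqref{eq-key}.

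If $T$ tends pointwise to the identity, each summand in \eqref{eq-key} tends to $\psi_i(e_i\otimes v_0)^j=1$. The case $j=m$, $t=1/2$ thus gives the second assertion. For $j=1$, take $T=JSQ$ with $S$ a finite rank map on $V_t$. Then $\n{T}_{\cb}\le\n{S}_{\cb}$, and the summands are $\psi_i(S(e_i\otimes v_0))$. Letting $S$ tend to the identity gives $\Lcb(V_t)\ge a$. Equality holds by Lemma~\ref{lem-upper}.
\end{proof}

\section{Transference of the CBAP between $V$ and $\Gcb(B_V)$}

Holomorphic functions on a ball need not be uniformly continuous, so a small change in $V$ could in principle change $\Gcb(B_V)$ a great deal. We first check that this does not happen along the family $V_t$.

\begin{lemma}\label{lem-continuity}
For $0<s<t\le1/2$, the spaces $\NN(V_s)$ and $\NN(V_t)$ are completely isomorphic with distortion at most $1+2d(t-s)$.
\end{lemma}

\begin{proof}
All the spaces $V_\tau$ have the same unit ball $B_H$. Let $g:B_H\to W$ be bounded, holomorphic and vanishing to second order, and write $\n{g}_\tau$ for its norm in $\Hcb(B_{V_\tau},W)$. These norms increase with $\tau$. By Proposition~\ref{prop-kappa} and Lemma~\ref{lem-upper},
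\[
\n{g}_1\le d\n{g}_\infty\le d\n{g}_s.
\]

An element of $\amconv(B_H\cup t\mathbf X)$ has the form $x(t)$, where
\[
x(\zeta)=\alpha(D\oplus\zeta D')\beta.
\]
Here $\alpha,\beta$ are contractions, $D$ is diagonal with entries in $B_H$, and $D'$ is a direct sum of elements of $\mathbf X$. We have $x(\zeta)\in\overline{\mathbf B}_{V_\tau}$ whenever $|\zeta|\le\tau\le1$. For $0<c<1$, the function $\Phi(\zeta)=g[c\,x(\zeta)]$ is thus holomorphic on $\D$ and bounded by $d\n{g}_s$, and $\n{\Phi(s)}\le\n{g}_s$. By Cauchy's estimate, $\n{\Phi'(\zeta)}\le2d\n{g}_s$ for $|\zeta|\le1/2$. Hence $\n{\Phi(t)}\le(1+2d(t-s))\n{g}_s$. The matrices $c\,x(t)$ are dense in $\mathbf B_{V_t}$, so
\[
\n{g}_s\le\n{g}_t\le(1+2d(t-s))\n{g}_s.
\]
Apply this to $g=\eta_{V_t}$ and to $g=\eta_{V_s}$, and linearize. We obtain maps $\NN(V_s)\to\NN(V_t)$ and $\NN(V_t)\to\NN(V_s)$ of cb-norms at most $1$ and $1+2d(t-s)$. They exchange $\eta_{V_s}(h)$ and $\eta_{V_t}(h)$ for each $h\in B_H$, so they are inverse to each other.
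\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-range}
For $a,b\in[1,\infty]$, the following are equivalent:
\begin{enumerate}[(a)]
\item There is an operator space $V$ with $\Lcb(V)=a$ and $\Lcb(\Gcb(B_V))=b$.
\item There is such an operator space which is isometric to $\ell_2$.
\item Either $a=b=1$, or $1<a\le b\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If (a) holds, then $a\le b$ by Theorem~\ref{thm-splitting}, and $a=1$ implies $b=1$ by \cite[Thm.~7.8]{CD}. This is (c). It remains to show that (c) implies (b). For $a=b=1$ take $V=\MAX(\ell_2)$.

Suppose that $1<a\le b<\infty$. Choose $m\ge2$ with $a^m\ge b$, and form the spaces $V_t$ of Section~\ref{sec-family}. For $t\in[t_0,1/2]$, Proposition~\ref{prop-lower} and Theorem~\ref{thm-splitting} give $\Lcb(V_t)=a$ and
\[
B(t):=\Lcb(\Gcb(B_{V_t}))=\max\{a,\Lcb(\NN(V_t))\}.
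\]
By Lemma~\ref{lem-upper} and Proposition~\ref{prop-kappa}(b), $\Lcb(\NN(V_t))\le t^2d$. So $B$ is finite and $B(t_0)=a$. The function $B$ is continuous by Lemma~\ref{lem-continuity}, and $B(1/2)\ge a^m\ge b$ by Proposition~\ref{prop-lower}. Therefore $B(t)=b$ for some $t$.

Finally, suppose that $a>1$ and $b=\infty$. For $m\ge2$, put $a_m=a$ if $a<\infty$ and $a_m=m$ otherwise. Let $H_m$, $\mathbf X_m$ and $W_m$ be the objects $H$, $\mathbf X$ and $V_{1/2}$ built from the parameters $a_m$ and $m$. Let $H$ now be the Hilbertian sum of the $H_m$, and let $V=H_{\mathbf K}$ with $\mathbf K=B_H\cup\bigcup_m\frac12\mathbf X_m$.

By Lemma~\ref{lem-generated}(a), the inclusion $W_m\to V$ and the orthogonal projection $V\to W_m$ are complete contractions. Composing them with the evaluation maps and linearizing, we see that $\Gcb(B_{W_m})$ is completely contractively complemented in $\Gcb(B_V)$. Thus
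\[
\Lcb(V)\ge\sup_ma_m=a,\qquad\Lcb(\Gcb(B_V))\ge\sup_ma_m^m=\infty.
\]
If $a<\infty$, take the direct sum over $m\le N$ of the projections $P_N$ from the proof of Lemma~\ref{lem-upper}. It has cb-norm at most $a$ on $V$, for the same reason as there. Letting $N\to\infty$ gives $\Lcb(V)=a$.
\end{proof}

\section{The classical case}

We now turn to Mujica's predual $\G(B_X)$ of $\mathcal H^\infty(B_X)$, with its evaluation map $\delta_X$. Every bounded holomorphic map $f$ on $B_X$ equals $\widehat f\circ\delta_X$ for a unique operator $\widehat f$, which has norm $\n{f}_\infty$. Moreover, $\G(B_X)$ has the MAP if and only if $X$ does \cite[Thm.~2.1 and Prop.~5.7]{Mujica}.

The following lemma is a slice map argument, of the kind used in \cite{SS} to show that $\Lcb$ is multiplicative on tensor products. We write $X^{\otimes n}$ for the completed projective tensor power.

\begin{lemma}\label{lem-trace}
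Let $0<\lambda<\Lambda(X)$. There is a finite rank operator $u$ on $X$ with $\tr u>\lambda$ such that $|\tr(u^{\otimes n}T)|\le\n{T}$ for every $n$ and every finite rank operator $T$ on $X^{\otimes n}$. Consequently, if $G$ has the BAP and $A:X^{\otimes n}\to G$ and $B:G\to X^{\otimes n}$ are bounded operators, then
\begin{equation}\label{eq-trace}
|\tr(u^{\otimes n}BA)|\le\n{A}\n{B}\Lambda(G).
\end{equation}
\end{lemma}

\begin{proof}
The identity is not in the pointwise closure of the finite rank operators of norm at most $\lambda$. The Hahn--Banach theorem gives $u=\sum_{l=1}^Nx_l'\otimes x_l$ with $\tr u>\lambda$ and the required estimate for $n=1$.

Suppose that the estimate holds for $Z=X^{\otimes n}$, and let $T$ be a finite rank operator on $Z\widehat\otimes_\pi X$. Define a finite rank operator on $Z$ by
\[
Sz=\sum_l(Id_Z\otimes x_l')\,T(z\otimes x_l).
\]
For $z\in B_Z$ and $z'\in B_{Z'}$ we have $z'(Sz)=\tr(uR)$, where $Rx=(z'\otimes Id_X)T(z\otimes x)$. The operator $R$ has finite rank and $\n{R}\le\n{T}$, so $\n{S}\le\n{T}$. Since $\tr(u^{\otimes(n+1)}T)=\tr(u^{\otimes n}S)$, this completes the induction.

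For \eqref{eq-trace}, take $T=BT_\gamma A$, where the $T_\gamma$ are finite rank operators tending to $Id_G$.
\end{proof}

\begin{theorem}\label{thm-Mujica}
Let $Y$ be a Banach space, and let $X=c_0(Y)$ or $X=\ell_p(Y)$ with $1\le p<\infty$. Then $\G(B_X)$ has the BAP if and only if $Y$ has the MAP. In particular, for every $1<a<\infty$ there is a separable Banach space $X$ with $\Lambda(X)=a$ such that $\G(B_X)$ fails the BAP.
\end{theorem}

\begin{proof}
Truncating and acting coordinatewise shows that $\Lambda(X)=\Lambda(Y)$. So if $Y$ has the MAP, then so do $X$ and $\G(B_X)$.

For the converse fix $n$, and put $c=n^{-1/p}$, or $c=1$ in the case of $c_0(Y)$. For $y_1,\dots,y_n\in B_Y$, let $A(y_1\otimes\dots\otimes y_n)$ be the Taylor coefficient of $\zeta_1\cdots\zeta_n$ in the function
\[
\D^n\ni\zeta\mapsto\delta_X(c\zeta_1y_1,\dots,c\zeta_ny_n,0,0,\dots).
\]
This coefficient is $n$-linear in $y_1,\dots,y_n$, and has norm at most $1$ by Cauchy's estimate. So it defines a contraction $A:Y^{\otimes n}\to\G(B_X)$. The polynomial $x\mapsto c^{-n}x_1\otimes\dots\otimes x_n$ is bounded by $1$ on $B_X$, by the arithmetic--geometric mean inequality. Its linearization $B$ is a contraction, and $BA$ is the identity of $Y^{\otimes n}$.

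If $\G(B_X)$ has the BAP, \eqref{eq-trace} now gives $\lambda^n\le\Lambda(\G(B_X))$ for all $n$ and all $0<\lambda<\Lambda(Y)$. Therefore $\Lambda(Y)=1$.

Figiel and Johnson \cite{FJ} showed that some separable space with the MAP has equivalent norms for which $\Lambda$ is arbitrarily large. The constant $\Lambda$ varies continuously along the segment joining two equivalent norms. Hence every $a\in(1,\infty)$ equals $\Lambda(Y)$ for some separable $Y$.
\end{proof}

\begin{remark}
The same examples show that the BAP does not pass to the holomorphic Lipschitz free space $\mathcal G_0(B_X)$ of \cite{ADGM}. By Euler's identity and Cauchy's estimate, the Lipschitz constant on $B_X$ of an $n$-homogeneous polynomial $P$ lies between $n\n{P}_\infty$ and $en\n{P}_\infty$. The operators $A$ and $B$ above, defined with $\mathcal G_0(B_X)$ in place of $\G(B_X)$, then satisfy $\n{A}\le1/n$ and $\n{B}\le en$, and the proof goes through.
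\end{remark}

Next we show that the exact analogue of Theorem~\ref{thm-range} is false for Banach spaces: large finite constants are never preserved.

\begin{theorem}\label{thm-exponential}
Every Banach space $X$ satisfies $\Lambda(\G(B_X))\ge\frac1{12}\,e^{\Lambda(X)/3}$.
\end{theorem}

\begin{proof}
We may assume that $b=\Lambda(\G(B_X))$ is finite. Take $\lambda$ and $u$ as in Lemma~\ref{lem-trace}. Testing against rank one operators gives $\n{u}\le1$. Hence $|\tr(u^n)|\le\|u^{n-1}\|\le1$ for $n\ge2$.

Let $A:X^{\otimes n}\to\G(B_X)$ be given by the symmetric $n$-linear map associated with $\delta_X^{(n)}$. By polarization, $\n{A}\le n^n/n!\le e^n$. Let $B$ be the linearization of $x\mapsto x^{\otimes n}$. Then $\n{B}\le1$, and $BA$ is the symmetrization operator. So $h_n=\tr(u^{\otimes n}BA)$ is the complete homogeneous symmetric polynomial of degree $n$ in the eigenvalues of $u$, and $|h_n|\le e^nb$ by \eqref{eq-trace}. With $h_0=1$, the generating function identity for these polynomials reads
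\[
\sum_{n\ge0}h_nz^n=\frac1{\det(1-zu)}=\exp\Big(\sum_{n\ge1}\frac{\tr(u^n)}nz^n\Big),\qquad|z|<1.
\]
Taking $z=1/3$, we obtain
\[
\frac b{1-e/3}\ge\exp\Big(\frac\lambda3-\sum_{n\ge2}\frac1{n3^n}\Big)=\frac23\,e^{1/3}e^{\lambda/3}.
\]
Since $\frac23e^{1/3}(1-e/3)>\frac1{12}$, letting $\lambda\to\Lambda(X)$ finishes the proof.
\end{proof}

In view of Theorem~\ref{thm-Mujica}, one might expect $\G(B_X)$ to have the BAP only when $X$ has the MAP. Our last result shows that this fails too. We use the following theorem \cite{Henkin,Kerzman}. If $\Delta$ is the Euclidean ball of $\C^k$, there is a linear operator $K$, bounded for the supremum norms, which assigns to each bounded smooth $\bar\partial$-closed $(0,1)$-form $\omega$ on $\Delta$ a smooth function $K\omega$ with $\bar\partial K\omega=\omega$.

\begin{theorem}\label{thm-not-MAP}
There is a separable Banach space $X$ without the MAP such that $\G(B_X)$ has the BAP.
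\end{theorem}

\begin{proof}
We start from a construction of Johnson \cite{Johnson}. Let $E$ be a separable space without the approximation property \cite{Enflo}, and let $(E_n)$ be an increasing sequence of finite-dimensional subspaces with dense union. Put $Y=(\sum E_n)_{\ell_1}$. Restriction embeds $E'$ in $Y'=(\sum E_n')_{\ell_\infty}$, and limits along a free ultrafilter give a left inverse. Hence $Y'$ fails the approximation property.

Call a finite-dimensional subspace $F\subseteq Y'$ \emph{good} if there are finite rank operators $S_\gamma\to Id_Y$ with $\limsup\n{S_\gamma}\le1$ and $\varphi\circ S_\gamma=\varphi$ for all $\varphi\in F$. Not every $F$ is good, since otherwise $Y'$ would have the MAP. However, every line $\C\varphi$ is good. Indeed, suppose $\n{\varphi}=1$, and choose $y_0$ with $\varphi(y_0)=1$ and $\n{y_0}<1+\varepsilon$. If $P_N$ is the projection onto the first $N$ summands, the map $y\mapsto P_Ny+\varphi(y-P_Ny)y_0$ preserves $\varphi$ and has norm at most $1+\varepsilon$.

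Let $\varphi_1,\dots,\varphi_k$ be a normalized basis of a subspace $F$ which is not good. Let $X_j$ be $\C^k\oplus Y$ with the norm
\[
\n{(z,y)}_{X_j}=\max\Big\{\n{z}_2,\ \n{y},\ |z_j|+\tfrac1{10}|\varphi_j(y)|\Big\},
\]
and let $X$ be $\C^k\oplus Y$ with the maximum of these $k$ norms. Each $X_j$ has the MAP, as shown by the maps $Id\oplus S_\gamma$ associated with the good line $\C\varphi_j$.

\emph{The space $X$ fails the MAP.} Suppose that some net of finite rank contractions tends to $Id_X$. The torus $\mathbb T^k$ acts isometrically on the variable $z$. After averaging over this action, the contractions have the form $D_\gamma\oplus S_\gamma$, with $D_\gamma$ diagonal, $D_\gamma\to Id$, $\n{S_\gamma}\le1$ and $S_\gamma\to Id_Y$. If $y\in B_Y\cap\ker\varphi_j$, the vector $(e_j,y)$ has norm one in $X$. Thus
\[
|(D_\gamma)_{jj}|+\tfrac1{10}|\varphi_j(S_\gamma y)|\le1.
\]
So $\varphi_j\circ S_\gamma\to0$ uniformly on $B_Y\cap\ker\varphi_j$. Together with pointwise convergence, this shows that $\varphi_j\circ S_\gamma\to\varphi_j$ in norm. Choose $y_1,\dots,y_k$ biorthogonal to $\varphi_1,\dots,\varphi_k$. The operators $S_\gamma+\sum_j(\varphi_j-\varphi_j\circ S_\gamma)\otimes y_j$ then show that $F$ is good, a contradiction.

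\emph{The space $G=\G(B_X)$ has the BAP.} The caps $C_j=\{z\in\overline\Delta:|z_j|\ge0.8\}$ are pairwise disjoint. Choose smooth functions $\chi_j\ge0$ on $\C^k$ with $\sum_j\chi_j=1$ and $\chi_j=1$ on $C_j$. Let $U=\{z\in\Delta:\max_j|z_j|<0.9\}$, and note that $U\times B_Y\subseteq B_X$.

Given $f\in\mathcal H^\infty(B_X)$ and $y\in B_Y$, consider the form $\omega_{j,y}=f(\cdot,y)\,\bar\partial\chi_j$ on $U$. It vanishes wherever some $|z_i|>0.8$. So it extends by zero to a bounded smooth $\bar\partial$-closed form on $\Delta$, which depends holomorphically on $y$. Define
\[
R_jf(z,y)=\chi_j(z)f(z,y)-K\omega_{j,y}(z),\qquad(z,y)\in B_{X_j}.
\]
The first term is read as $0$ if $|z_i|>0.8$ for some $i\ne j$. All other points of $B_{X_j}$ lie in $B_X$. The function $R_jf$ is bounded and holomorphic in each of $z$ and $y$, hence holomorphic. Thus $R_j:\mathcal H^\infty(B_X)\to\mathcal H^\infty(B_{X_j})$ is a bounded operator. Since $\sum_j\omega_{j,y}=0$, we have $\sum_jR_jf=f$ on $B_X$.

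The formula $\pair{f_j(x)}{f}=R_jf(x)$ defines bounded maps $f_j:B_{X_j}\to G''$. They are weak$^*$ holomorphic, hence holomorphic, and $\sum_jf_j=\delta_X$ on $B_X$. Apply Remark~\ref{rem-Fejer} to each $f_j$, add the resulting polynomials, and linearize on $B_X$. We get a bounded net of finite rank operators $G\to G''$ converging pointwise to the canonical embedding. By the principle of local reflexivity, $G$ has the BAP.
\end{proof}

The space just constructed satisfies $\Lambda(X)\le11/10$, so the following is left open.

\begin{question}
Can $\Lambda(X)$ be arbitrarily large while $\G(B_X)$ has the BAP? If so, is the exponential order in Theorem~\ref{thm-exponential} attained?
\end{question}

\end{document}
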